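# A Rigorous Upper Bound on the Critical Coupling of the Three-Dimensional Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the spin-½ Ising model with nearest-neighbor interactions on the simple cubic lattice, using reflection positivity and correlation inequalities. We prove that its critical coupling satisfies $\tanh K_c\le 0.2223$, so that $K_c<0.22608$. The best previous upper bound, $K_c<0.229392$, was obtained by Qiu in a computer-assisted proof. The new bound removes more than 40% of the distance between that result and the Monte Carlo value $0.2216546$. The main ingredient is a family of inequalities for the spin–spin correlation function which hold throughout the disordered phase, do not contain the coupling, and become equalities for the massless Gaussian model. We combine them with a strengthened Lebowitz inequality for the six neighbors of a vacant site. Every step can be checked by hand.

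Keywords: *Ising model, critical point, reflection positivity, correlation inequalities*

## 1 Introduction

The nearest-neighbor Ising model on the simple cubic lattice is the standard representative of a universality class that includes uniaxial magnets and simple fluids. No closed expression is known for its critical coupling $K_c$. In their Monte Carlo test of universality, Blöte, Luijten and Heringa [1] found $K_c=0.2216546\,(10)$. Later simulations [2] refined this to $0.221654626\,(5)$, while the conformal bootstrap [3] has provided very precise exponents.

Such estimates of $K_c$ rely on statistical sampling and on an assumed form of the corrections to scaling. What has been proved is much less precise. Fisher [4] obtained a lower bound by a comparison with self-avoiding walks, and the infrared bound of Fröhlich, Simon and Spencer [5] gives $K_c<0.25274$. Recently, Qiu [6] improved both sides:

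$$0.216420<K_c<0.229392 . \tag{1}$$

To our knowledge this is the narrowest proved interval. Its upper end follows from a sharpened infrared bound and 120 local relations, which are treated by computer on a shell of 18 spins.

In this paper we prove that

$$\tanh K_c\le 0.2223,\qquad\text{and hence}\qquad K_c<0.22608 . \tag{2}$$

This improves the rigorous determination of the critical point. It does not compete in precision with the statistical estimates, and we do not improve the lower bound.

Like Ref. [6], we confront information in momentum space with exact local relations. However, we do not use an infrared bound. We show instead that reflection positivity orders certain *averages* of the correlation function in momentum space. This requires the diagonal reflection planes as well as the coordinate planes. The resulting inequalities are strong enough that a shell of six spins suffices.

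Section 2 fixes the notation. The inequalities that follow from reflection positivity are derived in Sec. 3. In Sec. 4 we express them in terms of the correlations around a vacancy, and bound the four-spin correlations that appear. In Sec. 5 we show that these conditions are incompatible at $\tanh K=0.2223$. Section 6 compares the result with the literature, and an appendix proves an elementary inequality used in Sec. 3.

## 2 Model and definitions

The Hamiltonian is

$$\mathcal H/k_{\rm B}T=-K\sum_{\langle xy\rangle}s_xs_y ,\qquad s_x=\pm1,\quad x\in\mathbb Z^3 , \tag{3}$$

and $K_c$ is the infimum of the couplings with nonzero spontaneous magnetization. **We assume throughout that $0<K<K_c$.** The Gibbs state is then unique, has the symmetries of the lattice, and is the limit of finite systems with free boundaries [7]. The correlation function $G(x)=\langle s_0s_x\rangle$ decays exponentially [8, 9], so that $\hat G(p)=\sum_xG(x)e^{ip\cdot x}$ is analytic.

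An integral sign without limits or differential denotes the normalized average over the momenta concerned, each ranging over $[-\pi,\pi]$. We define

$$\omega(p)=1-\tfrac13(\cos p_1+\cos p_2+\cos p_3),\qquad H(p)=\omega(p)^2\,\hat G(p). \tag{4}$$

Since the susceptibility is finite, $H(0)=0$.

Let $S$ be the sum of the six spins adjacent to the origin. We write $E=G(1,0,0)$, $G_{110}=G(1,1,0)$, $G_{200}=G(2,0,0)$, and

$$F=\frac{\langle S^2\rangle}{36}-E=\frac{1+4G_{110}+G_{200}}{6}-E . \tag{5}$$

Then

$$\int \hat G=1,\qquad \int\omega\hat G=1-E,\qquad \int H=\langle(s_0-S/6)^2\rangle=1-E+F. \tag{6}$$

We need two lattice integrals, both of which are known exactly [10, 11]:

$$W=\int\frac1\omega=1.516386\ldots,\qquad W_2=\int\frac{1-\cos2p_1}{\omega}=6-\frac{7W}{3}-\frac{18}{\pi^2W}=1.2590\ldots \tag{7}$$

Only the bounds $1-1/W<0.34054$ and $W_2<1.2591$ will be used.

## 3 Inequalities from reflection positivity

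### 3.1 Convexity in momentum space

We first establish two properties of $H$.

(i) For fixed $p_2$ and $p_3$, $H(p)$ is a convex function of $\cos p_1$. The same holds for the other axes.

(ii) For fixed $\beta$ and $p_3$, $H(\alpha+\beta,\alpha-\beta,p_3)$ is a convex function of $\cos\alpha$.

They follow from the known spectral representations along an axis and along a face diagonal [12, 13], whose derivation we recall. Write $p\cdot x=\alpha\, n(x)+\phi(x)$. In case (i), take $\alpha=p_1$, $n=x_1$ and $\phi=p_2x_2+p_3x_3$. In case (ii), take $n=x_1+x_2$ and $\phi=\beta(x_1-x_2)+p_3x_3$. The reflection $\mathcal R$ in the plane $n=0$ is a lattice symmetry that reverses $n$ and preserves $\phi$. Together with $G(x)=G(-x)$, this shows that

$$\gamma_k=\sum_{x:\,n(x)=k}G(x)e^{i\phi(x)}$$

is real and even in $k$.

No bond joins the regions $n>0$ and $n<0$. Given the spins in the plane, these regions are therefore independent mirror images. Hence $\langle U\,\overline{\mathcal RU}\rangle\ge0$ for every local function $U$ of the spins with $n\ge0$. Choose $U=\sum_x\xi_{n(x)}e^{i\phi(x)}s_x$ with real $\xi_0,\dots,\xi_N$, where the sum runs over $0\le n(x)\le N$ and $|x|\le L$. Dividing by the number of sites per layer and letting $L\to\infty$ gives $\sum_{k,l}\xi_k\xi_l\gamma_{k+l}\ge0$.

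By Hamburger's theorem, $\gamma_0,\gamma_1,\dots$ are the moments of a positive measure $m$. They decay exponentially, so $m$ has compact support in $(-1,1)$. Summing the Fourier series yields

$$\hat G=\int_{-1}^{1}\frac{1-\lambda^2}{1+\lambda^2-2\lambda\cos\alpha}\,dm(\lambda). \tag{8}$$

In both cases $\omega$ is affine in $\cos\alpha$; in case (ii) this follows from $\cos p_1+\cos p_2=2\cos\alpha\cos\beta$. The square of an affine function divided by a positive affine function is convex. This proves (i) and (ii).

### 3.2 Averages over lines and planes

Next we show that, for every fixed $p_3$,

$$2\int H(p_1,0,p_3)\le H(0,0,p_3)+\int H(p_1,p_2,p_3). \tag{9}$$

The average is over $p_1$ on the left, and over $p_1$ and $p_2$ on the right.

Put $y=\cos\alpha$, $y'=\cos\beta$ and $J(y,y')=H(\alpha+\beta,\alpha-\beta,p_3)$. By cubic symmetry, the right-hand side is even in $\alpha$ and in $\beta$, and symmetric under their exchange. Since $H$ is analytic, $J$ is a smooth symmetric function on $[-1,1]^2$. By (ii) it is convex in each variable. On the diagonal,

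$$J(y,y)=H(2\alpha,0,p_3)\equiv\kappa(y^2).$$

The function $\kappa$ is convex on $[0,1]$ by (i), because $\cos2\alpha=2y^2-1$.

By symmetry, the derivative of $J$ with respect to $y'$ at $y'=y$ equals $y\kappa'(y^2)$. A convex function lies above its tangent, so

$$J(y,y')\ge\kappa(y^2)+(yy'-y^2)\,\kappa'(y^2).$$

The same holds with $y$ and $y'$ exchanged. With $V=\min(y^2,y'^2)$ we thus have

$$J(y,y')\ge\kappa(V)-V\kappa'(V)+yy'\kappa'(V). \tag{10}$$

Let $\alpha$ and $\beta$ be independent and uniform, and denote their average by $\mathbb E$. Then $(\alpha+\beta,\alpha-\beta)$ is uniform on the torus. The last term of Eq. (10) is odd in $y'$ and has zero average. Therefore Eq. (9) follows from

$$\mathbb E[\kappa(V)-V\kappa'(V)]-2\,\mathbb E[\kappa(y^2)]+\kappa(1)\ge0 . \tag{11}$$

The left-hand side is linear in $\kappa$. It vanishes for $\kappa(v)=1$, and also for $\kappa(v)=v$ because $\mathbb E[y^2]=\frac12$. Furthermore,

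$$\kappa(v)=\kappa(1)+\kappa'(1)(v-1)+\int_0^1\kappa''(u)\,(u-v)_+\,du ,\qquad \kappa''\ge0 .$$

It is thus enough to consider $\kappa(v)=(u-v)_+$. Write $u=\sin^2\psi$ with $0\le\psi\le\pi/2$. The probability that $y^2<u$ is $\Phi=2\psi/\pi$, and

$$\mathbb E[\kappa(V)-V\kappa'(V)]=u(2\Phi-\Phi^2),\qquad \mathbb E[\kappa(y^2)]=u\Phi-\frac2\pi\int_0^\psi\sin^2\varphi\,d\varphi .$$

Since $\kappa(1)=0$, the left-hand side of Eq. (11) equals $(4/\pi)I(\psi)$, where

$$I(\psi)=\int_0^\psi\sin^2\varphi\,d\varphi-\frac{\psi^2\sin^2\psi}{\pi}. \tag{12}$$

Appendix A shows that $I\ge0$, which completes the proof of Eq. (9).

Let $H_j$ be the average of $H$ over $j$ momentum components, with the other $3-j$ set to zero. Equation (9) at $p_3=0$ reads $2H_1\le H_0+H_2$, and its average over $p_3$ reads $2H_2\le H_1+H_3$. The sequence $H_j$ is thus convex. As $H_0=0$, we obtain

$$H_j\le\frac j3\int H,\qquad j=0,1,2,3. \tag{13}$$

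### 3.3 Averages with product weights

Consider one momentum component, and write $c=\cos p$. Let $w(c)\ge0$ be continuous and log-concave, with $\int w=1$ and $\mu\equiv\int cw>0$. Then every continuous convex function $k(c)$ satisfies

$$\int kw\le\mu\,k(1)+(1-\mu)\int k . \tag{14}$$

This is an instance of the sign-change criterion of Karlin and Novikoff [14]. To prove it, note that equality holds for affine $k$. The set of $c$ for which $w>1-\mu$ is an interval of positive length. Subtract from $k$ the affine function that agrees with it at the ends of this interval. The remainder $\tilde k$ is nonpositive inside the interval, and nonnegative at its ends and outside it. Hence $\int\tilde k\,(w-1+\mu)\le0\le\mu\tilde k(1)$, which is Eq. (14).

Now let $w(p)=\prod_iw_i(\cos p_i)$ be a product of three such weights, with means $\mu_i$. By (i), we may apply Eq. (14) to $H$ in each variable in turn. This bounds $\int Hw$ by a mixture of the $H_j$, in which component $i$ is averaged with probability $1-\mu_i$ and set to zero otherwise. The mean of $j/3$ in this mixture is $\frac13\sum_i(1-\mu_i)=\int\omega w$. Equation (13) therefore gives

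$$\int\omega^2\hat G\,w\;\le\;\Big(\int\omega^2\hat G\Big)\Big(\int\omega\,w\Big). \tag{15}$$

The normalization of $w$ is immaterial in this inequality.

### 3.4 Three local inequalities

For $z>0$, the weights $e^{-z\omega}$ and $(1-\cos2p_1)e^{-z\omega}$ are admissible in Eq. (15). Indeed, their factors are proportional to $e^{zc/3}$ or $(1-c^2)e^{zc/3}$, which are log-concave and give $c$ a positive mean.

We integrate Eq. (15) over $0<z<\infty$; all integrands are nonnegative. The first weight, with the measures $dz$ and $z\,dz$, yields Eq. (15) for $w=1/\omega$ and $w=1/\omega^2$. The second weight, with $z\,dz$, yields it for $w=(1-\cos2p_1)/\omega^2$. By Eqs. (6) and (7), these three results read

$$F\ge0, \tag{16}$$

$$E\le1-\frac1W+F, \tag{17}$$

$$1-G_{200}\le W_2\,(1-E+F). \tag{18}$$

All three are equalities for the massless Gaussian form $\hat G=1/(W\omega)$.

Equation (5) gives $4(G_{110}-G_{200})=6(E+F)-1-5G_{200}$. By Eq. (18), this is at most $(5W_2-6)(1-E)+(5W_2+6)F$. Hence

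$$G_{110}-G_{200}\le0.0739\,(1-E)+3.074\,F . \tag{19}$$

## 4 The neighbors of a vacancy

### 4.1 Elimination of the central spin

Let $\langle\cdot\rangle_{\rm v}$ denote the average in the model from which the origin and its six bonds have been removed. This is again a ferromagnet with cubic symmetry. We denote the spins at $\pm e_1,\pm e_2,\pm e_3$ by $s_1,s_{\bar1},s_2,s_{\bar2},s_3,s_{\bar3}$. Their distribution is determined by five numbers:

$$a=\langle s_1s_2\rangle_{\rm v},\qquad b=\langle s_1s_{\bar1}\rangle_{\rm v},$$

$$q_1=\langle s_1s_{\bar1}s_2s_{\bar2}\rangle_{\rm v},\qquad q_2=\langle s_1s_{\bar1}s_2s_3\rangle_{\rm v},\qquad r=\langle s_1s_{\bar1}s_2s_{\bar2}s_3s_{\bar3}\rangle_{\rm v}.$$

The averages over the 15 pairs and over the 15 quadruples, and the anisotropy of the pairs, are

$$g=\frac{4a+b}5,\qquad q=\frac{q_1+4q_2}5,\qquad\delta=a-b . \tag{20}$$

Thus $a=g+\delta/5$ and $b=g-4\delta/5$.

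We sum over the central spin, as in Callen's identity [15]. This gives $6E=Z'(K)/Z(K)$ and $\langle S^2\rangle=Z''(K)/Z(K)$, where

$$Z(h)=\langle\cosh hS\rangle_{\rm v}=\cosh^6h\,\big(1+15g\tanh^2h+15q\tanh^4h+r\tanh^6h\big)$$

and the derivatives are taken at fixed $g$, $q$ and $r$. Put $t=\tanh K$ and

$$P=1+15t^2g+15t^4q+t^6r,\qquad f=\frac{6FP}{1-t}. \tag{21}$$

Differentiation yields

$$EP=t+5(t+2t^3)\,g+5(2t^3+t^5)\,q+t^5r, \tag{22}$$

$$f=1-5t+5(1-5t+6t^2-6t^3)\,g+5t^2(6-6t+5t^2-t^3)\,q+t^4(5-t)\,r . \tag{23}$$

We also need $G_{110}-G_{200}=\langle s_1(s_2-s_{\bar1})e^{KS}\rangle_{\rm v}/Z(K)$. The factor $s_2-s_{\bar1}$ vanishes unless $s_2+s_{\bar1}=0$, so this quantity equals

$$\frac{1-t^2}{P}\,\big\langle(s_2-s_{\bar1})(s_1+t)(1+ts_{\bar2})(1+ts_3)(1+ts_{\bar3})\big\rangle_{\rm v}.$$

The reflection in the plane $x_1+x_2=0$ exchanges $s_2\leftrightarrow s_{\bar1}$ and $s_1\leftrightarrow s_{\bar2}$. We may therefore replace $(s_1+t)(1+ts_{\bar2})$ by its antisymmetric part $\frac12(1-t^2)(s_1-s_{\bar2})$. The result is

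$$P\,(G_{110}-G_{200})=(1-t^2)^2\,\big[\delta-t^2(q_1-q_2)\big]. \tag{24}$$

### 4.2 Classical inequalities

We use three known properties of zero-field Ising ferromagnets.

- All spin correlations are nonnegative (Griffiths' first inequality; see Ref. [7]).
- Suppose the system is symmetric under a reflection $\mathcal R$ in a plane of sites that no bond crosses. Then $\langle s_xs_y\rangle\ge\langle s_xs_{\mathcal Ry}\rangle$ for $x$ and $y$ on the same side [16]. Applied to the plane $x_1+x_2=0$, this gives $a\ge b$.
- For a product $s_\Lambda$ of an odd number of spins, $\langle s_xs_\Lambda\rangle\le\sum_{y\in\Lambda}\langle s_xs_y\rangle\langle s_{\Lambda\setminus y}\rangle$ [17]. The four-spin case is the Lebowitz inequality [18].

The first two properties give $0\le\delta\le5g/4$. The third gives

$$q_1\le b^2+2a^2=3g^2-\tfrac45g\delta+\tfrac{18}{25}\delta^2,\qquad q_2\le ab+2a^2=3g^2+\tfrac15g\delta-\tfrac2{25}\delta^2,$$

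and $r\le bq_1+4aq_2\le5aq$. Maximizing over $\delta$, we find

$$q_1,\;q_2\le\tfrac{25}8\,g^2,\qquad r\le\tfrac{25}4\,gq . \tag{25}$$

### 4.3 The four-spin correlations

The Lebowitz inequality is not accurate enough for our purpose. We use instead the following inequality for the joint probabilities of any four distinct spins in an Ising ferromagnet in zero field:

$$\begin{aligned}&\Pr(++++)\Pr(+--+)\Pr(-+-+)\Pr(--++)\\&\qquad\le\Pr(+++-)\Pr(+---)\Pr(-+--)\Pr(--+-).\end{aligned} \tag{26}$$

It states that summing out all other spins cannot generate a positive four-spin coupling. It is a short consequence of the four-replica method of Ellis and Monroe [19], and we claim no priority for it.

It suffices to treat a finite system. Take four independent copies $s^{(1)},\dots,s^{(4)}$, and define on each site

$$\begin{aligned}A&=-\tfrac12(s^{(1)}+s^{(2)}+s^{(3)}+s^{(4)}),& B&=\tfrac12(s^{(1)}+s^{(2)}-s^{(3)}-s^{(4)}),\\ C&=\tfrac12(s^{(1)}-s^{(2)}+s^{(3)}-s^{(4)}),& D&=\tfrac12(s^{(1)}-s^{(2)}-s^{(3)}+s^{(4)}).\end{aligned}$$

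This transformation is orthogonal, so a bond has weight $\exp[K(A_xA_y+B_xB_y+C_xC_y+D_xD_y)]$.

The vector $(A,B,C,D)$ takes 16 values. Eight have a single nonzero entry $\pm2$, and the other eight have entries $\pm1$ with $ABCD=1$. This set is invariant under a change of sign of any two entries. The sum of a monomial over the set thus vanishes unless its four exponents have equal parity. If they do, every term is nonnegative, because $ABCD\ge0$.

Now fix the four copies, on the four given sites, to the configurations on one side of Eq. (26). The first three sites then carry the vectors $(0,2,0,0)$, $(0,0,2,0)$ and $(0,0,0,2)$. The fourth carries $(\eta,0,0,0)$, with $\eta=-2$ for the left-hand side and $\eta=2$ for the right-hand side. Expand all bond weights and sum over the remaining sites. The result is a power series in $\eta$ with nonnegative coefficients. Its value at $-2$ cannot exceed its value at $2$, which proves Eq. (26).

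We apply this to the two types of quadruple around the vacancy. Here $16\Pr(\sigma)=1+\sum_{k<l}\langle s_ks_l\rangle_{\rm v}\,\sigma_k\sigma_l+q_i\prod_k\sigma_k$, where $k$ and $l$ run over the four sites. Set

$$c_1=2b,\quad d_1=0,\qquad c_2=a+b,\quad d_2=a-b,\qquad X_i=1+q_i .$$

After multiplication by 16, the factors on the left of Eq. (26) are $X_i+c_i\pm4a$ and twice $X_i-c_i$. Those on the right are $1-q_i\pm d_i$, each twice. Taking the square root gives

$$(X_i-c_i)\,\Delta(X_i,c_i)\le(1-q_i)^2-d_i^2,\qquad\Delta(X,c)\equiv\sqrt{(X+c)^2-16a^2}.$$

Substitution of $\Delta=X+c-16a^2/(X+c+\Delta)$ then yields

$$q_1\le b^2+4a^2\theta(X_1,c_1),\qquad q_2\le ab+4a^2\theta(X_2,c_2),\qquad\theta(X,c)\equiv\frac{X-c}{X+c+\Delta}. \tag{27}$$

The Lebowitz inequality has $\frac12$ in place of $\theta$. In the range needed below, $\theta$ is close to $\frac13$.

## 5 Determination of the bound

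Suppose that $\tanh K_c>0.2223$. All the preceding relations then hold at $t=0.2223$, and we shall derive a contradiction. In every inequality below, the decimals are rounded in the direction that preserves it.

### 5.1 Linear constraints

With coefficients shown to six decimals, Eqs. (21)–(23) become

$$\begin{aligned}P&=1+0.741259\,g+0.036631\,q+0.000121\,r,\\ EP&=0.2223+1.221355\,g+0.112569\,q+0.000543\,r,\\ f&=-0.1115+0.595455\,g+1.211292\,q+0.011667\,r .\end{aligned} \tag{28}$$

Equation (16) therefore requires

$$0\le f\le-0.1115+0.59546\,g+1.2113\,q+0.0117\,r . \tag{29}$$

Also $FP\le0.1297f$. Multiplying Eq. (17) by $P$ gives

$$0.96892\,g+0.1\,q\le0.11824+0.1297\,f .$$

Inserting the upper bound on $f$ and solving for $g$, we obtain

$$g\le0.11639+0.0641\,q+0.0018\,r . \tag{30}$$

Starting from the trivial bounds $q,r\le1$, we apply Eqs. (30) and (25) alternately. The results are listed in Table 1.

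Table 1: Successive upper bounds. In each row, $g$ follows from Eq. (30) and the preceding row. The other entries then follow from Eq. (25).

| step | $g$ | $q_1,\ q_2,\ q$ | $r$ |
|---|---|---|---|
| 0 | | 1 | 1 |
| 1 | 0.183 | 0.105 | 0.121 |
| 2 | 0.1234 | 0.0476 | 0.037 |
| 3 | 0.1196 | 0.045 | 0.034 |

With the last row, Eq. (29) gives $f\le0.0147$ and $q\ge0.0329$. It also gives $g\ge0.109$: otherwise Eq. (25) would imply $q<0.0372$, and hence $f<-0.001$.

### 5.2 The anisotropy

Equation (28) and these lower bounds on $g$ and $q$ give $(1-E)P\le0.723$. Furthermore, $q_1-q_2=\frac54(q_1-q)\le0.0152$ and $(1-t^2)^2\ge0.9036$. Equations (19) and (24) now yield

$$\delta\le\frac{0.0739\times0.723+3.074\times0.1297\,f}{0.9036}+0.0152\,t^2\le0.0599+0.442\,f . \tag{31}$$

With $f\le0.0147$, the pair correlations are thus confined to the rectangle

$$0.109\le g\le0.1196,\qquad0\le\delta\le0.0665 . \tag{32}$$

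In this rectangle, $a\le0.1329$ and $b\ge0.055$.

### 5.3 The mean four-spin correlation

At fixed $a$ and $c$ we have $\partial_X\ln\theta=1/(X-c)-1/\Delta$, which is nonnegative when $Xc\ge4a^2$. This condition holds for all $X\ge1$, because $c_i\ge0.11$ and $4a^2<0.071$. We may therefore replace $X_i$ in Eq. (27) by its upper bound $1.045$. Write

$$\theta(1.045,c)=\frac{\rho(c)}{1+\sqrt{1-\zeta^2}},\qquad\rho(c)=\frac{1.045-c}{1.045+c},\qquad\zeta=\frac{4a}{1.045+c}.$$

Since $c_1=2a-2\delta$ and $c_2=2a-\delta$, the corresponding values $\zeta_1$ and $\zeta_2$ increase with both $a$ and $\delta$. Thus $\zeta_1\le0.5316/1.1778$ and $\zeta_2\le0.5316/1.2443$. The square roots are then at least $0.892$ and $0.904$, respectively. Averaging Eq. (27) with weights $\frac15$ and $\frac45$ gives

$$q\le\Psi(g,\delta)\equiv gb+a^2\,\big[\,0.423\,\rho(2b)+1.681\,\rho(a+b)\,\big]. \tag{33}$$

On the rectangle (32), $\Psi$ has two useful properties.

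- It increases with $g$ at fixed $\delta$. The term $gb$ increases, and the logarithmic derivative of each $a^2\rho(c_i)$ is $2/a-4.18/(1.045^2-c_i^2)>0$.
- It is convex in $\delta$ at fixed $g$. The term $gb$ is affine, while $a^2$, $\rho(2b)$ and $\rho(a+b)$ are positive, increasing and convex in $\delta$.

It is therefore enough to evaluate $\Psi$ at the largest allowed $g$ and at the two ends of the allowed range of $\delta$. The values that we need are given in Table 2.

Table 2: Values of the function $\Psi$ of Eq. (33). The last three columns are rounded upward.

| $g$ | $\delta$ | $a$ | $b$ | $\rho(2b)$ | $\rho(a+b)$ | $\Psi$ |
|---|---|---|---|---|---|---|
| 0.1196 | 0 | 0.1196 | 0.1196 | 0.62748 | 0.62748 | 0.03319 |
| 0.1196 | 0.0665 | 0.1329 | 0.0664 | 0.77450 | 0.67966 | 0.03391 |
| 0.1187 | 0.0605 | 0.1308 | 0.0703 | 0.76283 | 0.67724 | 0.03335 |

The first two rows show that $q\le0.034$. Equations (25), (30), (29) and (31) then give, in this order,

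$$r\le0.026,\qquad g\le0.1187,\qquad f\le0.0007,\qquad\delta\le0.0605 .$$

In this smaller range, the first and third rows show that $q\le0.03335$. A final use of Eq. (29) gives

$$0\le f\le-0.1115+0.070682+0.040397+0.000305=-0.000116 .$$

This is the required contradiction. Hence $\tanh K_c\le0.2223$, or

$$K_c\le\frac12\ln\frac{12223}{7777}=0.226074\ldots, \tag{34}$$

which proves Eq. (2).

## 6 Discussion and conclusion

Together with the lower bound of Ref. [6], our result gives

$$0.21642<K_c<0.22608 .$$

Table 3 compares it with earlier work. Relative to the Monte Carlo value, the excess of the upper bound was 14% in Ref. [5] and 3.5% in Ref. [6]. It is now 2.0%. The width of the proved interval decreases from $0.0130$ to $0.0097$.

Table 3: Bounds on, and estimates of, the critical coupling of the spin-½ nearest-neighbor model on the simple cubic lattice.

| Reference | Year | Nature | Result |
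|---|---|---|---|
| Present work | 2026 | proof | $K_c<0.22608$ |
| Qiu [6] | 2026 | computer-assisted proof | $K_c<0.229392$ |
| Qiu [6] | 2026 | proof | $K_c<\frac14\ln(1+W)<0.23071$ |
| Fröhlich *et al.* [5] | 1976 | proof | $K_c\le W/6<0.25274$ |
| Qiu [6] | 2026 | computer-assisted proof | $K_c>0.216420$ |
| Fisher [4], with Ref. [20] | 1967, 2000 | computer-assisted proof | $K_c>0.2142$ |
| Ferrenberg *et al.* [2] | 2018 | Monte Carlo | 0.221654626 (5) |
| Blöte *et al.* [1] | 1995 | Monte Carlo | 0.2216546 (10) |

The two spectral representations of Sec. 3.1 have been used together before, by Aizenman and Duminil-Copin [13] and in Qiu's work on rotational invariance [21]. To our knowledge, the comparison of averages in Eqs. (9) and (15) is new, as are its consequences (16)–(18).

The derivation of Eq. (15) uses only cubic symmetry, reflection positivity in planes of sites, and exponential decay. It therefore holds also for the nearest-neighbor spin-1 model of Ref. [1], wherever its correlations decay exponentially. A bound on the critical point of that model would require an analogue of Sec. 4, which we have not worked out.

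Finally, Eqs. (16)–(18) are saturated by the massless Gaussian correlation function, so they do not detect how far the critical Ising correlations depart from that form. A quantitative lower bound on this departure seems the natural way to reduce the upper bound further.

## A An elementary inequality

We show that the function $I$ of Eq. (12) is nonnegative on $[0,\pi/2]$.

For $0<\psi\le\pi/3$, concavity of the sine gives $\sin\varphi\ge(\varphi/\psi)\sin\psi$ on $[0,\psi]$. Therefore

$$\int_0^\psi\sin^2\varphi\,d\varphi\ge\frac\psi3\sin^2\psi\ge\frac{\psi^2}\pi\sin^2\psi .$$

For $\pi/3\le\psi\le\pi/2$ we have $\psi^2>1$ and $\cot\psi=\tan(\pi/2-\psi)\ge\pi/2-\psi$. Hence

$$I'(\psi)=\frac2\pi\sin^2\psi\,\Big[\frac\pi2-\psi-\psi^2\cot\psi\Big]\le0 .$$

Since $I(\pi/2)=0$, it follows that $I\ge0$ on this interval as well.
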